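\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Infinitesimal rigidity of Levi flats]{An elementary proof of infinitesimal
rigidity for Levi flat hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the rigidity theorems of de Bartolomeis and Iordan: a
Levi flat hypersurface is strongly infinitesimally rigid if it is compact and
transversally parallelizable, or if all its leaves are compact. We write the
leaves as holomorphic graphs, apply the chain rule, and conclude by the maximum
principle. In the case of compact leaves, the K\"ahler metric and the spectral
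hypothesis of the original theorem are not needed. The same graphs give their
nonexistence theorem for a class of manifolds containing $\mathbb{CP}_{n}$,
$n\geq2$, even for hypersurfaces of class $C^{1}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,J)$ be a complex manifold of dimension $n\geq2$. A real hypersurface
$L\subset M$ is Levi flat if the distribution $\xi=TL\cap JTL$ is integrable. The
leaves of $\xi$ are then complex hypersurfaces of $M$. If $\xi$ is the kernel of a
closed $1$-form on $L$, then $L$ is called transversally parallelizable.

Lins Neto \cite{LN} in the real analytic case and Siu \cite{Siu} in the smooth
case showed that $\mathbb{CP}_{n}$, $n\geq3$, contains no compact Levi flat
hypersurface. Where such hypersurfaces exist, one can ask whether they are rigid.
Diederich and Ohsawa \cite{DO} studied this question for boundaries of disc
bundles. De Bartolomeis and Iordan \cite{BI} (see also \cite{I}) introduced strong
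infinitesimal rigidity, which means that the Levi foliation does not change to
first order when $L$ moves through Levi flat hypersurfaces. They established it
in two cases:

1) $L$ is compact, connected and transversally parallelizable
\cite[Theorem 2]{BI}.

2) $M$ is K\"ahler, the leaves of $L$ are compact, and certain Schr\"odinger
operators on the leaves satisfy a positivity condition \cite[Theorem 3]{BI}.

Their proof describes the deformations by a Maurer-Cartan equation in a
differential graded Lie algebra, computes the variation of a family of almost
complex structures, and derives a second order equation for the normal velocity.
In case 1) this equation is treated by the maximum principle and the theorem that
the leaves are either all compact or all dense. In case 2) it is treated by Hodge
theory and a uniqueness theorem based on the K\"ahler identities.

In this paper we prove both results together (Theorem \ref{rigidity}), and in
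case 2) we assume only that the leaves are compact. The deformation theory is
replaced by the identity (\ref{key}), which comes from the chain rule. It says
that the displacement of the leaves inside $L$ and their displacement normal to
$L$ are the real and imaginary parts of one holomorphic function. The K\"ahler
analysis is replaced by the remark that the linear holonomy is trivial when all
leaves are compact. Section 2 proves the two facts on foliations that we need.
Section 3 contains the identity, the rigidity theorem, and a direct proof of the
nonexistence results \cite[Theorems 4 and 5]{BI}. From \cite{BI} we use the
definitions but none of the results.

The ingredients are classical. The description of Levi leaves as holomorphic
graphs depending on a real parameter is standard (see for example \cite{BF}).
Behind (\ref{key}) is the principle that an infinitesimal displacement of a complex
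submanifold is a holomorphic section of its normal bundle, as in Kodaira
\cite{K}. The lemmas of Section 2 are well known in foliation theory (see
\cite{G}). The ideas of concluding by the leafwise maximum principle and of
testing with holomorphic vector fields come from \cite{BI}.

\section{Two facts on foliations of codimension 1}

In this section $L$ is a smooth manifold and $\xi\subset TL$ is a smooth
co-orientable integrable distribution of codimension $1$. The leaf through $x$ is
denoted by $F_{x}$. Recall that the closure of a leaf is a union of leaves.

\subsection{Foliations with compact leaves}

A \emph{first integral} is a real function $s$ on an open subset of $L$ with
$\ker ds=\xi$. Two first integrals are locally related by $s'=\varphi\circ s$, so
the ratio $ds'/ds$ is locally constant on each leaf.

\begin{definition}
A section $\omega$ of $T^{\ast}L$ over a leaf $F$ is a \emph{parallel form} if,
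locally on $F$, it equals $ds$ for some first integral $s$.
\end{definition}

\begin{lemma}
\label{compact}
If all leaves are compact, then every leaf $F$ carries a parallel form.
\end{lemma}

\begin{proof}
Let $s$ be a first integral near $x\in F$ with $s(x)=0$, and continue $ds$ as a
parallel form along paths in $F$. Along a loop it returns multiplied by
$h'(0)^{\pm1}$, where $h$ is the holonomy of the loop on a transversal at $x$
parametrized by $s$. So it suffices to show that $h'(0)=1$. If not, by
co-orientability and after possibly reversing the loop, $0<h'(0)<1$. For small
$\sigma\neq0$ the iterates $h^{k}(\sigma)$ are then distinct points of one leaf,
and they converge to $0$. This is impossible: a compact leaf is a closed embedded
hypersurface, so its intersection with a transversal has no accumulation point.
\end{proof}

\subsection{Foliations defined by a closed form}

If $\xi=\ker\omega$ and $d\omega=0$, the local primitives of $\omega$ are first
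integrals, so $\omega$ is parallel over every leaf.

\begin{lemma}
\label{closed}
Suppose that $L$ is compact and $\xi=\ker\omega$ with $d\omega=0$. If $F$ is a
leaf and $x\in\overline{F}$, then $F\subset\overline{F_{x}}$.
\end{lemma}

\begin{proof}
Let $\varphi_{\tau}$ be the flow of a vector field $T$ with $\omega(T)=1$. Since
$\mathcal{L}_{T}\omega=0$, it maps leaves onto leaves. The curve
$\tau\mapsto\varphi_{\tau}(x)$ is a transversal at $x\in\overline{F}$, so there
are $\tau_{k}\rightarrow0$ with $\varphi_{\tau_{k}}(x)\in F$. Hence
$\varphi_{-\tau_{k}}(F)=F_{x}$, and each $y\in F$ is the limit of the points
$\varphi_{-\tau_{k}}(y)\in F_{x}$.
\end{proof}

\section{Deformations and rigidity of Levi flat hypersurfaces}

\subsection{Levi flat deformations}

We work in the setting of \cite[Section 3]{BI}. Let $L=\{r=0\}$ be a smooth Levi
flat hypersurface, with $dr\neq0$ on $L$. Fix a Hermitian metric on $M$ and set
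\[
Z=\frac{\operatorname{grad}r}{\Vert\operatorname{grad}r\Vert^{2}},\qquad
X=JZ|_{L},\qquad\gamma=-(dr\circ J)|_{TL}.
\]
Then $dr(Z)=1$, the field $X$ is tangent to $L$, $\gamma(X)=1$ and
$\ker\gamma=\xi$. In particular $\xi$ is co-orientable.

A \emph{Levi flat deformation} of $L$ is a family of Levi flat hypersurfaces
$L_{t}=\Psi_{t}(L)$ with $L_{0}=L$, where $(\Psi_{t})$ is a smooth family of
diffeomorphisms of $M$. We view $L_{t}$ as a graph over $L$: following $Z$ from
$x\in L$ for a small time $a_{t}(x)$, with $a_{0}=0$, one reaches a point
$\Phi_{t}(x)\in L_{t}$. Let $\alpha_{t}$ be the unique $1$-form on $L$ such that
\[
\alpha_{t}(X)=0,\qquad
\ker(\gamma+\alpha_{t})=\xi_{t}:=(\Phi_{t})_{\ast}^{-1}(TL_{t}\cap JTL_{t}).
\]
This is the form denoted by $\alpha_{a_{t}}$ in \cite{BI}. These objects are
defined and smooth for $(x,t)$ near $L\times\{0\}$. A dot denotes the derivative
in $t$ at $t=0$. We set $p=\dot{a}$, so that $\dot{\Phi}=pZ$.

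\begin{definition}[\cite{BI}]
$L$ is \emph{strongly infinitesimally rigid} if $\dot{\alpha}=0$ for every Levi
flat deformation of $L$.
\end{definition}

This implies infinitesimal rigidity in the sense of \cite{BI}, which asks only
that a cohomology class represented by $\dot{\alpha}$ vanish.

\subsection{The first variation of the Levi foliation}

\begin{proposition}
\label{variation}
Consider a Levi flat deformation of $L$, a leaf $F$ of $L$ and a parallel form
$\omega$ over $F$. Then $u=p\,\omega(X)$ is pluriharmonic on $F$. Moreover,
$\dot{\alpha}$ vanishes at all points of $F$ if and only if $u$ is constant.
\end{proposition}

\begin{proof}
Since $F$ is connected, it suffices to work near a point $x_{0}\in F$. By the
Frobenius theorem with a parameter, the distributions $\xi_{t}$ have first
integrals $s_{t}$ near $x_{0}$ which depend smoothly on $t$. Put $s=s_{0}$. After
multiplying $s_{t}$ by a constant, we have $ds=\omega$ over the plaque
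$P=\{s=s(x_{0})\}$.

Choose holomorphic coordinates $(z,w)\in\mathbb{C}^{n-1}\times\mathbb{C}$ with
$\xi=\ker dw$ at $x_{0}$. Then $(z\circ\Phi_{t},s_{t},t)$ is a system of
coordinates on $L\times\mathbb{R}$ near $(x_{0},0)$, so
\begin{equation}
w\circ\Phi_{t}=g(z\circ\Phi_{t},s_{t},t) \label{graph}
\end{equation}
for a smooth function $g(z,\sigma,t)$. For fixed $(\sigma,t)$, the graph of
$g(\cdot,\sigma,t)$ is a piece of a leaf of $L_{t}$. Thus $g$ is holomorphic in
$z$, and so are its partial derivatives $g_{\sigma}$ and $g_{t}$.

Consider the $\mathbb{C}$-linear form $\eta=dw-\sum_{j}g_{z_{j}}dz_{j}$ on
$TM|_{L}$. Here and below the derivatives of $g$ are evaluated at $(z,s,0)$.
Differentiating (\ref{graph}) at $t=0$, along $L$ and with respect to $t$, gives
\begin{equation}
\eta|_{TL}=g_{\sigma}\,ds,\qquad\eta(pZ)=g_{\sigma}\dot{s}+g_{t}. \label{chain}
\end{equation}
A nonzero $\mathbb{C}$-linear form cannot vanish on a real hyperplane, so
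$g_{\sigma}\neq0$. As $Z=-JX$, the first equality gives
$\eta(Z)=-ig_{\sigma}\,ds(X)$, and the second becomes
\begin{equation}
\dot{s}+i\,p\,ds(X)=-\frac{g_{t}}{g_{\sigma}}. \label{key}
\end{equation}
Hence $\dot{s}+iu$ is holomorphic on $P$, and $u$ is pluriharmonic.

Finally, $\gamma+\alpha_{t}=ds_{t}/ds_{t}(X)$, because both sides have kernel
$\xi_{t}$ and equal $1$ on $X$. Since $ds$ vanishes on $\xi$, it follows that
\[
\dot{\alpha}(X)=0,\qquad\dot{\alpha}|_{\xi}=\frac{d\dot{s}|_{\xi}}{ds(X)}.
\]
So $\dot{\alpha}$ vanishes at all points of $P$ if and only if $\dot{s}$ is
constant on $P$. As $\dot{s}+iu$ is holomorphic, this happens if and only if $u$
is constant on $P$.
\end{proof}

\subsection{Infinitesimal rigidity}

\begin{theorem}
\label{rigidity}
Let $L=\{r=0\}$ be a smooth Levi flat hypersurface in a complex manifold. Suppose
that one of the following holds:

i) $L$ is compact and transversally parallelizable;

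ii) all leaves of $L$ are compact.

\noindent Then $L$ is strongly infinitesimally rigid.
\end{theorem}

\begin{proof}
Fix a Levi flat deformation and a leaf $F$. By Proposition \ref{variation} it
suffices to find a parallel form $\omega$ over $F$ for which $u=p\,\omega(X)$ is
constant on $F$.

i) Let $\omega$ be a closed form on $L$ with kernel $\xi$. Then $u$ is continuous
on $L$ and pluriharmonic on every leaf. Let $x$ be a point where $u$ attains its
maximum over $\overline{F}$. Since $F_{x}\subset\overline{F}$, the maximum
principle shows that $u$ is constant on $F_{x}$. It is therefore constant on
$\overline{F_{x}}$, which contains $F$ by Lemma \ref{closed}.

ii) Take $\omega$ from Lemma \ref{compact}. Then $u$ is pluriharmonic on the
compact connected complex manifold $F$, hence constant.
\end{proof}

\begin{remark}
Case i) gives \cite[Theorem 2]{BI} and case ii) gives \cite[Theorem 3]{BI}. The
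latter imposes its positivity condition on those leaves $F$ for which the
harmonic part $\mathfrak{b}_{F}$ of $(\iota_{X}d\gamma)|_{F}$ is nonzero. When all
leaves are compact there are no such leaves. Indeed, locally $\gamma=ds/ds(X)$, so
$(\iota_{X}d\gamma)|_{F}=d\log|\omega(X)|$ with $\omega$ as in Lemma
\ref{compact}, and this form is exact.
\end{remark}

\begin{example}
In $\mathbb{C}^{2}$ with the Euclidean metric, take $r=\operatorname{Im}w$,
$\Psi_{t}(z,w)=(z,w+tz)$ and $\omega=-d\operatorname{Re}w$. Then
$u=\operatorname{Im}z$, so $\dot{\alpha}\neq0$. Thus compactness is needed in i).
The family $(L_{t})$ descends to the Hopf surface
$(\mathbb{C}^{2}\setminus\{0\})/2^{\mathbb{Z}}$. There $L$ is compact and has the
compact leaf $\{w=0\}$, and the same local computation gives $\dot{\alpha}\neq0$.
Thus one compact leaf is not enough in ii).
\end{example}

\subsection{Nonexistence of transversally parallelizable Levi flat hypersurfaces}

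The application given in \cite{BI} needs only the first equality in
(\ref{chain}), which involves a single derivative. We say that a hypersurface $L$
of class $C^{1}$ is Levi flat and transversally parallelizable if
$TL\cap JTL=\ker\omega$, where the $1$-form $\omega$ is locally the differential
of a $C^{1}$ function on $L$. By the Poincar\'e lemma this includes the usual
notion for $C^{2}$ and smooth hypersurfaces.

\begin{theorem}
\label{nonexistence}
Let $M$ be a complex manifold of dimension $n\geq2$. Suppose that, given distinct
points $x,y\in M$ and a real hyperplane $H\subset T_{y}M$, some holomorphic vector
field $Y$ on $M$ satisfies $Y(x)=0$ and $Y(y)\notin H$. Then $M$ contains no
compact transversally parallelizable Levi flat hypersurface of class $C^{1}$.
This applies to $M=\mathbb{CP}_{n}$.
\end{theorem}

\begin{proof}
Let $L$ be such a hypersurface. Locally write $\omega=ds$ and, as in
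(\ref{graph}), $w=g(z,s)$ on $L$, with $g$ of class $C^{1}$ and holomorphic in
$z$. Then $g_{\sigma}$ is holomorphic in $z$, being a locally uniform limit of
difference quotients. As in (\ref{chain}), $g_{\sigma}\neq0$ and
$\theta=\eta/g_{\sigma}$ is a $\mathbb{C}$-linear extension of $\omega$ to
$TM|_{L}$, with kernel $\xi$. Such an extension is unique, so $\theta$ is defined
along all of $L$. For a holomorphic vector field $Y$, the local formula shows that
$\theta(Y)$ is continuous on $L$ and holomorphic on the leaves.

By Zorn's lemma there is a minimal nonempty compact union of leaves $K$. Every
leaf in $K$ is dense in $K$. The function $\theta(Y)$ is constant on the leaf
through a point where $|\theta(Y)|$ attains its maximum over $K$, hence it is
constant on $K$. Take distinct $x,y\in K$, and $Y$ with $Y(x)=0$ and
$Y(y)\notin T_{y}L$. Then $\theta(Y)$ vanishes at $x$ but not at $y$, a
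contradiction.

For $\mathbb{CP}_{n}$, let $x=[e]$ and $y=[f]$ be distinct. A linear endomorphism
$A$ of $\mathbb{C}^{n+1}$ can be chosen with $Ae=0$ and $Af$ arbitrary. The
induced vector field vanishes at $x$ and takes any prescribed value at $y$.
\end{proof}

\begin{remark}
Theorem \ref{nonexistence} contains \cite[Theorems 4 and 5]{BI}, and its proof
does not use the general nonexistence theorems in dimension $n\geq3$. For
$\mathbb{CP}_{2}$, two other short arguments, due to Brunella and to the referee
of \cite{BI}, are recorded in that paper.
\end{remark}

\end{document}
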